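\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\tM}{\widetilde M}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\stepheader}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title{Incidence non-rigidity of closed negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

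\begin{abstract}
We prove that a closed negatively curved manifold need not be determined by the information of which points lie on which geodesics. In every odd dimension \(n \geq 5\) there are closed real-analytic Riemannian manifolds, with curvature arbitrarily close to \(-1\), which admit discontinuous bijections mapping every geodesic onto a geodesic. This gives a negative answer to the question of Shulkin and van Limbeek whether the fundamental theorem of affine geometry holds for closed nonpositively curved manifolds.

The examples are generic perturbations of hyperbolic manifolds without closed totally geodesic hypersurfaces. We show that any two such examples of the same dimension are related by a geodesic-preserving bijection, even if they are not homeomorphic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Take a complete Riemannian manifold \(M\), and forget everything except its set of points and the list of those subsets which are images of complete geodesics. We keep no lengths, no ordering of the points along a geodesic, and no topology. Is this enough to recover \(M\)? We call the image of a complete geodesic a ``line'', and we call a bijection between two manifolds a ``collineation'' if it induces a bijection between their sets of lines. The problem of ``incidence rigidity'' is to decide whether every collineation is an affine diffeomorphism.

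For Euclidean space of dimension at least two, incidence rigidity is the fundamental theorem of affine geometry. It also holds for hyperbolic space (see Jeffers~\cite{Jeffers}), and the Thurston geometries are studied in~\cite{DLN}. Closed manifolds are different, since two points usually lie on infinitely many lines and a line may be dense. Shulkin and van Limbeek~\cite{SvL} proved incidence rigidity for flat tori of dimension at least two. They asked whether every bijection of a closed nonpositively curved manifold of dimension at least two which preserves geodesics as sets is affine.

There are positive results when more information is kept. Matveev~\cite{Matveev} proved that on a closed manifold which admits negative curvature, two smooth metrics with the same unparameterized geodesics are proportional. Kurylev, Lassas, and Uhlmann~\cite{KLU} and Meyerson~\cite{Meyerson} recover a manifold with boundary from intersections of geodesics together with travel times. We show that with incidences alone the answer to the question of Shulkin and van Limbeek is negative. We know of no earlier counterexample.

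\subsection{Main results}
Our main result is Theorem~\ref{thm:main}. It starts from a closed hyperbolic manifold of dimension \(n \geq 5\) which contains no closed immersed totally geodesic hypersurface, and concerns generic small real-analytic conformal perturbations of its metric. The theorem says that the incidence geometry of such a perturbation depends only on \(n\). More precisely, between any two such manifolds there are \(2^{\cc}\) collineations, where \(\cc\) is the cardinality of the continuum, and almost any pair of points can be sent to almost any other pair.

Such hyperbolic manifolds exist in every odd dimension \(n \geq 5\). We therefore obtain Corollary~\ref{cor:main}: in these dimensions there are closed negatively curved manifolds with collineations which are not even Borel measurable, and there are collineations between closed negatively curved manifolds which are not homotopy equivalent. The collineations are constructed by transfinite induction, without the continuum hypothesis. We do not decide whether there are counterexamples in other dimensions, or whether the hyperbolic metrics themselves are incidence rigid.

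\subsection{Counting dimensions}
A point has \(n\) degrees of freedom, a line has \(2n-2\), and an incidence imposes \(n-1\) conditions. This assigns an expected dimension to every finite configuration. We prove that for our metrics the count is always right: a configuration of negative expected dimension never occurs, and a construction problem of expected dimension zero has exactly countably infinitely many solutions. These properties determine the incidence geometry.

The last step, in Section~\ref{sec:rich}, uses Hrushovski's method of predimensions~\cite{Hrushovski}, which was applied to point-line geometries for instance by Tent~\cite{Tent}. Its extension to uncountable structures by a countable closure property follows Zilber~\cite{Zilber}. The idea that a generic analytic object can realize a structure of this kind appears in the work of Wilkie~\cite{Wilkie} and Koiran~\cite{Koiran} on Liouville functions. We give direct proofs of what we need, so no model theory is required.

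The geometric part occupies Sections~\ref{sec:config}--\ref{sec:existence}. The upper bounds come from transversality, with local perturbations of the kind used for closed geodesics in~\cite{KT, Anosov}. The main difficulty is existence, since a construction problem must be solved for \emph{every} position of the given points and lines. We first solve a version of the problem in which the given data have been moved to infinity. We then connect this solution to the actual data by very long geodesics, using Ratner's orbit closure theorem.

\section{Rich incidence graphs}\label{sec:rich}
Fix \(n \geq 5\). An \emph{incidence graph} is a bipartite graph whose two kinds of vertices are called points and lines. A complete Riemannian manifold gives an incidence graph \(S(M,g)\), in which a point is joined by one edge to each line containing it. Collineations are the same as isomorphisms of these graphs which send points to points.

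Give each point the weight \(n\) and each line the weight \(2n-2\). For a set \(X\) of vertices and a finite set \(C\) disjoint from \(X\), let
\[
\delta(C/X) = (\text{total weight of } C) - (n-1)\,e(C/X),
\]
where \(e(C/X)\) counts the edges in \(C \cup X\) with at least one vertex in \(C\). Write \(\delta(C) = \delta(C/\emptyset)\). The number \(\delta(C/X)\) does not increase when \(X\) grows, and
\begin{align}
\delta(C \cup C'/X) &= \delta(C/X) + \delta(C'/X \cup C) \quad\text{if } C \cap C' = \emptyset, \label{eq:add}\\
\delta(C \cup C'/X) &\leq \delta(C/X) + \delta(C'/X) - \delta(C \cap C'/X). \label{eq:sub}
\end{align}

\begin{defn}
A set \(X\) is \emph{strong} if \(\delta(C/X) \geq 0\) for every nonempty finite \(C\) disjoint from \(X\), and \emph{closed} if this inequality is always strict. A nonempty finite set \(D\) disjoint from \(X\) is \emph{primitive} over \(X\) if \(\delta(D/X) = 0\) and \(\delta(C/X) > 0\) for \(\emptyset \neq C \subsetneq D\).

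A \emph{pattern} with \emph{base} \(F\) is a finite incidence graph on a disjoint union \(D \cup F\), such that \(D\) is primitive over \(F\), there are no edges inside \(F\), and every element of \(F\) has a neighbor. Patterns are considered up to isomorphisms which fix \(F\) pointwise. A primitive set over \(X\) has a pattern, whose base is its set of neighbors in \(X\).
\end{defn}

The simplest pattern is the \emph{join}, where \(F\) consists of two points and \(D\) is a line through both. In any pattern, we call a point of \(D\) \emph{outer} if it lies on a line of \(F\), and \emph{inner} otherwise. An \emph{end} of a line of \(D\) is an edge from this line to an outer point or to a point of \(F\). The following lemma is where we use that \(n \geq 5\).

\begin{lem}\label{lem:anatomy}
In a pattern other than the join, each outer point lies on exactly one line of \(F\). The set \(D\) contains a line. Each line of \(D\) has at least three neighbors, at most one neighbor in \(F\), and at most two ends.
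\end{lem}
\begin{proof}
A point \(z\) on two lines of \(F\) would have \(\delta(\{z\}/F) \leq 2-n < 0\). It follows that a nonempty set of points has positive \(\delta\) over \(F\), so \(D\) contains a line. Let \(\ell\) be a line of \(D\). If it has at most two neighbors, then \(\delta(D \setminus \{\ell\}/F) \leq 0\). If it has two neighbors in \(F\), then \(\delta(\{\ell\}/F) \leq 0\). In either case \(D = \{\ell\}\) and the pattern is the join. Finally, if \(\ell\) had three ends, then \(\ell\) and the outer points at these ends would form a set \(C\) with \(\delta(C/F) \leq (2n-2) + 3 - 3(n-1) = 4-n < 0\).
\end{proof}

\begin{defn}
An incidence graph is \emph{rich} if it has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item \(\delta(A) \geq 0\) for every finite set \(A\).
\item For every finite strong set \(A\) and every pattern with base \(F \subseteq A\), the number of primitive sets over \(A\) with this pattern is countably infinite.
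\item There are \(\cc\) vertices, and every line has \(\cc\) points.
\item If a set of at least two points contains all points of every line through two of its elements, then it contains all points.
\end{enumerate}
\end{defn}

For a strong set \(X\), let \(X_0 = X\), let \(X_{i+1}\) be the union of \(X_i\) and all primitive sets over \(X_i\), and let \(\overline X = \bigcup_i X_i\).

\begin{lem}\label{lem:closure}
Let \(X\) be a strong set in an incidence graph which satisfies \textup{(R1)}.
\begin{enumerate}
\item Every finite subset of \(X\) lies in a finite strong subset of \(X\).
\item Distinct primitive sets over \(X\) are disjoint, and no edge connects them.
\item Each \(X_i\) is strong and \(\overline X\) is closed. If the graph is rich, then \(|\overline X| \leq |X| + \aleph_0\).
\end{enumerate}
\end{lem}
\begin{proof}
For (a), choose \(A\) minimizing \(\delta\) among the finite subsets of \(X\) which contain the given set. If \(C\) is finite and disjoint from \(A\), then
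\begin{equation}\label{eq:split}
\delta(C/A) \geq \delta(C \cap X/A) + \delta(C \setminus X/X),
\end{equation}
and both terms on the right are nonnegative.

For primitive sets \(D\) and \(D'\), inequality~\eqref{eq:sub} gives \(\delta(D \cap D'/X) \leq 0\), so they are equal or disjoint. If they are disjoint, an edge between them would give \(\delta(D \cup D'/X) < 0\). This proves (b).

By (b) and~\eqref{eq:add}, adding finitely many primitive sets to a strong set gives a strong set. Directed unions of strong sets are strong, so all \(X_i\) and \(\overline X\) are strong. If \(\overline X\) were not closed, then a minimal nonempty \(D\) with \(\delta(D/\overline X) = 0\) would be primitive over \(\overline X\). Its finitely many neighbors in \(\overline X\) lie in some \(X_i\), so \(D \subseteq X_{i+1}\), which is a contradiction. The cardinality bound follows from (a) and (R2), since there are countably many patterns with a given base.
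\end{proof}

\begin{lem}\label{lem:extend}
Let \(h \colon X \to X'\) be an isomorphism between the subgraphs induced on strong subsets of two rich graphs. Suppose that \(X\) is finite, or that \(X = Y \cup \{x\}\) where \(Y\) and \(h(Y)\) are closed and \(x\) has exactly one neighbor in \(Y\). Then \(h\) extends to an isomorphism \(\overline X \to \overline{X'}\).
\end{lem}
\begin{proof}
In the second case put \(X_{-1} = Y\) and \(X'_{-1} = h(Y)\). We extend \(h\) to maps \(X_i \to X'_i\) by induction. By Lemma~\ref{lem:closure}(b), it is enough to show that each pattern with base \(F \subseteq X_i\) belongs to equally many primitive sets over \(X_i\) and over \(X_i'\).

If \(X_{i-1}\) is defined and contains \(F\), then this number is zero on both sides. Indeed, such a set would be primitive over \(X_{i-1}\) without being contained in \(X_i\).

In all other cases the number is \(\aleph_0\) on both sides. To see this, choose a finite strong set \(A\) with \(F \subseteq A \subseteq X_i\). Every primitive set over \(X_i\) with the given pattern is primitive over \(A\). Conversely, let \(D\) be one of the \(\aleph_0\) primitive sets over \(A\) with this pattern. By~\eqref{eq:split} we have \(\delta(D \cap X_i/A) \leq 0\), so \(D\) is contained in \(X_i\) or disjoint from it. If it is disjoint, then it has no further edges to \(X_i\), since \(X_i\) is strong. It remains to see that only finitely many \(D\) are contained in \(X_i\). This is clear if \(X_i\) is finite. Otherwise \(F\) contains an element of \(X_i \setminus X_{i-1}\). This element has finitely many neighbors in \(X_i\), and each of the pairwise disjoint sets \(D \subseteq X_i\) contains one of them.
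\end{proof}

\begin{thm}\label{thm:unique}
Let \(S\) and \(S'\) be rich incidence graphs, and let \(\{p,q\} \subset S\) and \(\{p',q'\} \subset S'\) be strong sets of two points. Then there are \(2^{\cc}\) isomorphisms \(S \to S'\) which send \(p\) to \(p'\) and \(q\) to \(q'\).
\end{thm}
\begin{proof}
Lemma~\ref{lem:extend} gives an isomorphism between the countable closed sets \(\overline{\{p,q\}}\) and \(\overline{\{p',q'\}}\). Suppose that it has been extended to an isomorphism \(h \colon Y \to Y'\) between closed sets of cardinality less than \(\cc\).

Let \(x \notin Y\) be a point on a line \(\ell \in Y\). Since \(Y\) is closed, \(\ell\) is the only neighbor of \(x\) in \(Y\), and \(\delta(\{x\}/Y) = 1\). The set \(Y \cup \{x\}\) is strong, because
\[
\delta(C/Y \cup \{x\}) = \delta(C \cup \{x\}/Y) - 1 \geq 0.
\]
The same holds for any of the \(\cc\) points \(x' \notin Y'\) on \(h(\ell)\). By Lemma~\ref{lem:extend}, we can extend \(h\) to \(\overline{Y \cup \{x\}}\) with \(h(x) = x'\). Call this an elementary extension.

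Consider the points which can be brought into the domain of every such \(h\) by finitely many elementary extensions. They include \(p\) and \(q\). A closed set contains every line through two of its points, so (R4) shows that they include all points. Any line can then be brought into the domain as well, and the same argument applies to the range.

Enumerate the vertices of \(S\) and of \(S'\) in order type \(\cc\). At stage \(\beta\), bring the \(\beta\)th vertices into the domain and the range, and at limit stages take unions. Unions of chains of closed sets are closed, and the sets at stage \(\beta\) have cardinality at most \(|\beta| + \aleph_0 < \cc\). The result is an isomorphism \(S \to S'\). Finally, insert at each stage one more elementary extension with two possible choices of \(x'\), and make all other choices by a fixed rule. This gives \(2^{\cc}\) distinct isomorphisms.
\end{proof}

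\section{Configurations of geodesics}\label{sec:config}
From now on \((M,g_0)\) is a closed orientable hyperbolic manifold of dimension \(n \geq 5\) with no closed immersed totally geodesic hypersurface. Write \(M = \Gamma \backslash \tM\). The metric has to be perturbed before its incidence graph can be rich.

\begin{example}
A small totally geodesic disk in \((M,g_0)\) contains a grid formed by \(2m\) distinct lines and their \(m^2\) points of intersection. For this set, \(\delta \leq (2-n)m^2 + 2m(2n-2)\), which is negative when \(m\) is large.
\end{example}

Let \(\varphi_j\) be an orthonormal basis of Laplace eigenfunctions of \(g_0\), with eigenvalues \(\lambda_j \geq 0\). Let \(\B\) be the separable Hilbert space of functions \(\psi = \sum c_j\varphi_j\) with \(\|\psi\|^2 = \sum e^{2\lambda_j}c_j^2 < \infty\). It embeds continuously and densely in \(C^\infty(M)\). Its elements satisfy \(\|\Delta^k\psi\|_{L^2} \leq k!\,\|\psi\|\), so they are real-analytic by~\cite{KN}.

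Let \(\U\) be a small open ball about \(0\) in \(\B\), and identify \(\psi \in \U\) with the metric \(e^{2\psi}g_0\). We take \(\U\) so small that these metrics have strictly quarter-pinched negative curvature and that Lemma~\ref{lem:cross} below holds. For \(x \in \tM\) and \(q \in \tM \cup \partial\tM\) different from \(x\), let \(u_g(x,q)\) be the unit vector at \(x\) which points to \(q\). The facts we use about negative curvature are collected in Appendix~\ref{app:neg}.

\begin{defn}
A \emph{diagram} consists of finitely many variables \(x_1, \ldots, x_p \in \tM\) and finitely many chains. A \emph{chain} is a sequence of at least three \emph{entries}. Each entry is an expression \(\gamma x_j\) with \(\gamma \in \Gamma\), except that the first and last entries may instead be given points of \(\partial\tM\). The diagram is \emph{finite} if no points at infinity occur.

A \emph{solution} for \(g\) is a choice of the variables for which the entries of each chain are distinct and lie, in the given order, on a geodesic. The segments and rays between consecutive entries are its \emph{pieces}. The solution is \emph{separated} if for each piece there is an open subset of \(M\) which the projection of this piece meets in a single embedded arc, traversed once, and which the projections of the other pieces do not meet.
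\end{defn}

Separated solutions stay separated under small changes of the variables and the metric; for rays this follows from Lemma~\ref{lem:uniform}. The equations for a solution are
\begin{equation}\label{eq:straight}
u_g(q,q^-) + u_g(q,q^+) = 0,
\end{equation}
one for each interior entry \(q\) with neighboring entries \(q^\pm\). Near a given solution we keep only the components normal to its chains, so that~\eqref{eq:straight} amounts to \(n-1\) scalar equations.

An infinitesimal displacement of the variables determines a continuous normal field \(J\) along each chain. It is a Jacobi field on each piece, it equals the normal part of the displacement at each finite entry, and it is bounded on rays. The derivative of~\eqref{eq:straight} at an entry with arclength parameter \(t\) is the jump
\begin{equation}\label{eq:jump}
J'(t+) - J'(t-).
\end{equation}

\begin{lem}\label{lem:bend}
Fix a piece of a separated solution. By variations \(e^{2\tau\psi}g\), with \(\psi\) smooth and vanishing near all other pieces, we can do either of the following.
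\begin{enumerate}
\item Give the directions of the piece at its finite endpoints arbitrary derivatives at \(\tau = 0\), while its endpoints are fixed.
\item Keep the piece, its parameterization and its parallel transport fixed, and give its Jacobi operator \(R\) an arbitrary symmetric derivative \(\dot R\) which is compactly supported in the isolated arc.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), choose a normal field \(Y\) along the piece which vanishes at the finite endpoints, has the desired derivatives there, and is a Jacobi field outside a compact part of the isolated arc. On a ray, let \(Y\) vanish after the arc. Choose \(\psi\) vanishing on the arc, with normal gradient \(Y'' + RY\). By~\eqref{eq:force}, \(Y\) is the variation field of the piece. For (b), choose \(\psi\) with \(\psi = 0\) and \(d\psi = 0\) on the arc and with normal Hessian \(-\dot R\).
\end{proof}

\begin{prop}\label{prop:transverse}
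There is a residual set \(\G_1 \subseteq \U\) such that the following holds for \(g \in \G_1\). For every finite diagram with \(p\) variables and \(m\) interior entries, the separated solutions form a smooth manifold of dimension \(np - (n-1)m\). In particular, there are none if this number is negative.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:bend}(a), the derivative of the equations with respect to \(\psi \in C^\infty(M)\) is surjective at a separated solution. Its target is finite-dimensional, so it remains surjective on the dense subspace \(\B\). The pairs consisting of a metric and a separated solution therefore form a smooth separable Hilbert manifold. Its projection to \(\U\) is a Fredholm map of index \(np - (n-1)m\), whose regular values are residual by the Sard--Smale theorem~\cite{Smale}. There are countably many finite diagrams.
\end{proof}

A line can pass through a point several times, and we will need to count the passages separately. A \emph{flag} is a one-dimensional subspace of a tangent space of \(M\). It is based at one point and tangent to one line.

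\begin{prop}\label{prop:upper}
Let \(g \in \G_1\).
\begin{enumerate}
\item Given \(p\) points, \(l\) lines, and \(f\) distinct flags, each based at one of the points and tangent to one of the lines, we have
\begin{equation}\label{eq:flags}
np + (2n-2)l - (n-1)f \geq 0.
\end{equation}
In particular, \(S(M,g)\) satisfies \textup{(R1)}.
\item For almost every \((x,y) \in M \times M\), the set \(\{x,y\}\) is strong.
\item Over a finite strong set there are at most countably many primitive sets with a given pattern.
\end{enumerate}
\end{prop}
\begin{proof}
In (a), choose a lift of each point. On each line with \(k \geq 3\) of the flags, choose a compact parameter interval containing them, shorter than the period if the line is a closed geodesic. Lifting this interval gives a chain with \(k-2\) interior entries. The chosen arcs never repeat a flag, so they have only finitely many multiple points. We have thus obtained a separated solution of a finite diagram. A line with \(k\) flags contributes \((n-1)(2-k)\) to~\eqref{eq:flags}. Hence the left side of~\eqref{eq:flags} is at least the dimension in Proposition~\ref{prop:transverse}, which is nonnegative.

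If \(x \neq y\) and \(\{x,y\}\) is not strong, then it lies in a finite set with \(\delta < 2n\). By the same construction, \((x,y)\) lies in the smooth image of one of countably many manifolds of dimension less than \(2n\). This proves (b).

For the join, (c) holds because two points are connected by countably many geodesic segments. Consider another pattern with base \(F\), and suppose that it belongs to uncountably many primitive sets. These sets are pairwise disjoint by Lemma~\ref{lem:closure}(b). Choose two auxiliary points on each line of \(F\), all distinct and not in \(F\), and discard the finitely many primitive sets which contain one of them. Let \(p_0\) count the auxiliary points and the points of \(F\). Fix lifts of the points and lines of \(F\), and a half-open fundamental interval on the lift of each of these lines which is a closed geodesic.

For each primitive set, choose lifts of its points and an element of \(\Gamma\) for each edge, as in the proof of (a), using the fixed lifts and intervals for \(F\). Uncountably many primitive sets give the same elements of \(\Gamma\). With these elements fixed, let \(V\) be the set of positions of the lifted points which satisfy all the prescribed collinearities. Since \(g\) is analytic, \(V\) is an analytic subset of the open set where the entries on each line are distinct. Only countably many points of \(V\) are isolated, and every other point is the start of an embedded arc in \(V\), by the curve selection lemma~\cite{BC}.

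Choose \(N > np_0\) primitive sets which give non-isolated points of \(V\). Take their union with \(F\) and the auxiliary points, with one flag for each edge of each primitive set and one for each auxiliary point. This gives a separated solution of a finite diagram. Each primitive set contributes zero to the dimension in Proposition~\ref{prop:transverse}, so this dimension is \(np_0\). But the \(N\) primitive sets can be moved independently along their arcs, which embeds an \(N\)-dimensional cube in the manifold of solutions. This contradicts invariance of domain.
\end{proof}

\section{Ruled hypersurfaces}\label{sec:ruled}
We will need to make a ray from a given \((n-2)\)-parameter family meet a given line. This would be impossible if the rays were confined to a closed totally geodesic hypersurface which misses the line. The next lemma shows that under our assumption on \(M\) it can always be done.

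Fix \(\rho > 0\) such that \(3\rho\) is less than the injectivity radius of \(g_0\). If \(\U\) is small, then every line of every \(g \in \U\) contains two disjoint compact arcs of length \(\rho\).

\begin{lem}\label{lem:cross}
If \(\U\) is small enough, then the following holds for \(g \in \U\). Every normal Jacobi field satisfies \(|Y(t)| \leq e^{1.1t}(|Y(0)| + |Y'(0)|)\) for \(t \geq 0\). Let \(\sigma_w\) be a \(C^3\) family of unit speed rays in \(M\), defined for \(w\) near \(0 \in \R^{n-2}\). For \(a \in \R^{n-2}\), let \(Y_{w,a}\) be the normal part of the Jacobi field \(\partial_a\sigma_w\). Suppose that \(Y_{0,a}\) is unbounded for every \(a \neq 0\). Let \(\alpha\) be a geodesic arc of length \(\rho\). Then there are a constant \(C_1\) and pairs \((w,t)\), with \(t\) arbitrarily large, such that
\begin{enumerate}
\item \(|w| \leq C_1e^{-0.9t}\), and \(|Y_{w,a}(t)| \geq C_1^{-1}e^{0.9t}|a|\) for all \(a\),
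\item \(\sigma_w(t)\) is an interior point of \(\alpha\), where \(\alpha\) makes an angle greater than \(\pi/4\) with the hyperplane spanned by \(\sigma_w'(t)\) and the vectors \(Y_{w,a}(t)\).
\end{enumerate}
\end{lem}
\begin{proof}
We show that large, almost totally geodesic hypersurfaces cross \(\alpha\), and that the rays sweep out such a hypersurface.

\stepheader{Step 1: Almost totally geodesic hypersurfaces.}
We claim that there are \(L, \epsilon_0 > 0\) such that the following holds if \(\U\) is small. If an immersed hypersurface has second fundamental form of norm at most \(\epsilon_0\) on a relatively compact intrinsic ball of radius \(L\), then this ball meets the interior of every geodesic arc of length \(\rho\) at an angle greater than \(\pi/4\).

Otherwise we would have counterexamples with \(g \to g_0\), \(L \to \infty\) and \(\epsilon_0 \to 0\). A subsequence of the hypersurfaces converges, locally in \(C^1\), to the projection of a hyperplane of \((\tM,g_0)\), and the arcs converge to a geodesic arc. By Theorem~\ref{thm:ratner}, the unit normals of the projected hyperplane are dense in the unit tangent bundle. It therefore crosses the interior of the limit arc almost orthogonally. Such a crossing persists under \(C^1\) approximation, which proves the claim.

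\stepheader{Step 2: Growth of Jacobi fields.}
Let \(\epsilon > 0\) be small, and let \(C\) denote constants which depend only on \(n\). Take \(\U\) so small that the curvature tensor of \(g\) differs by at most \(\epsilon\) from the tensor of constant curvature \(-1\) and has covariant derivative of norm at most \(\epsilon\). For a normal Jacobi field \(Y\), put \(P = Y + Y'\) and \(Q = Y - Y'\). Then
\[
|P' - P| + |Q' + Q| \leq C\epsilon(|P| + |Q|).
\]
This gives the upper bound on growth. It also shows that the cone \(|Q| < \sqrt\epsilon\,|P|\) is forward invariant, that \(|P|' \geq 0.9|P|\) in the cone, and that a field which never enters the cone is bounded.

By compactness of the unit sphere, there is a \(t_0\) such that \(Y = Y_{w,a}\) is in the cone at time \(t_0\) for all unit vectors \(a\) and all small \(w\). Hence
\begin{equation}\label{eq:growth}
|Y(s)| \leq 2e^{-0.9(t-s)}|Y(t)| \quad\text{for } t_0 \leq s \leq t.
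\end{equation}
This proves the lower bound in (a).

\stepheader{Step 3: The second fundamental form.}
Write \(v = \sigma_w'\), \(J = \partial_a\sigma_w\) and \(K = \nabla_a J\). The tangential component \(\langle J,v\rangle\) is independent of \(t\). Differentiating the Jacobi equation gives
\[
K'' + R(K,v)v = -4R(J,v)J' - (\nabla_J R)(J,v)v - (\nabla_v R)(J,v)J.
\]
Since \(J' \perp v\), the right side is parallel to \(v\) in constant curvature. Its normal part for \(g\) is therefore at most \(C\epsilon(|J|^2 + |J'|^2)\). By Duhamel's formula and~\eqref{eq:growth}, the normal part of \(K\) satisfies
\[
|K^\perp(t)| \leq O(e^{1.1t}) + C\epsilon\int_{t_0}^t e^{1.1(t-s)}|Y(s)|^2\,ds \leq (C\epsilon + o(1))|Y(t)|^2,
\]
uniformly in \(w\) and in unit vectors \(a\).

For large \(t\), the map \((w,t) \mapsto \sigma_w(t)\) is an immersion. If \(\nu\) is its unit normal, then its second fundamental form is given by
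\[
\mathrm{II}(v,v) = 0, \qquad \mathrm{II}(J,v) = \langle Y',\nu\rangle = -\langle Q,\nu\rangle, \qquad \mathrm{II}(J,J) = \langle K^\perp,\nu\rangle.
\]
Thus \(|\mathrm{II}| \leq C\sqrt\epsilon\) for large \(t\), and we choose \(\epsilon\) so that this is at most \(\epsilon_0\). By~\eqref{eq:growth}, for large \(t_1\) the intrinsic ball of radius \(L\) about \((0,t_1)\) lies in a region where \(|t - t_1| \leq L+1\) and \(|w| = O(e^{-0.9t_1})\). Step 1 applies to this ball and gives the required pair \((w,t)\).
\end{proof}

\section{Existence of configurations}\label{sec:existence}
Fix a pattern \(D \cup F\) other than the join. By Lemma~\ref{lem:anatomy}, we can order the neighbors of each line of \(D\) so that its ends come first or last. We begin by realizing the pattern with all ends at infinity.

\begin{defn}\label{def:ideal}
An \emph{ideal realization} for \(g\) is a solution of a diagram with one variable \(x_y\) for each inner point \(y\), and one chain for each line of \(D\). The chain has, in the chosen order, an entry \(\gamma x_y\) for each inner neighbor \(y\) and an entry \(\xi_e \in \partial\tM\) for each end \(e\). We require that the chains through any one inner point define pairwise distinct flags. For each end \(e\) at an outer point, we also choose a vector \(a_e\), normal to the chain at the entry next to \(\xi_e\).

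Introduce a real variable \(s_z\) for each outer point \(z\). The \emph{tilted system} is obtained from~\eqref{eq:straight} by replacing \(u_g(q,\xi_e)\), for each end \(e\) at \(z\), with the unit vector in the direction of \(u_g(q,\xi_e) + s_za_e\). Here \(a_e\) is extended to a constant vector field in local coordinates. Let \(T\) be the derivative of the tilted system with respect to \((x,s)\), at the given solution and \(s = 0\). The realization is \emph{regular} if \(T\) is invertible.
\end{defn}

If the line \(\ell\) has \(k_\ell\) neighbors, then the number of variables minus the number of equations is
\[
n\,\#\{\text{inner points}\} + \#\{\text{outer points}\} - (n-1)\sum_{\ell \in D}(k_\ell - 2) = \delta(D/F) = 0.
\]
So \(T\) is a square matrix. To construct realizations, we use the following lemma about aiming rays at distant targets.

\begin{lem}\label{lem:aim}
Let \(g \in \U\), and consider finitely many rays from points \(x_r \in \tM\) to points \(\eta_r \in \partial\tM\). Suppose that the projection of each ray has a point, other than its starting point, which it visits only once and which no other ray visits. Then for all \(q = (q_r)\) near \(\eta = (\eta_r)\), with \(q_r \in \tM \cup \partial\tM\), there is a metric \(g(q) \in \U\) for which the direction from \(x_r\) to \(q_r\) is that of \(u_g(x_r,\eta_r)\), for every \(r\). It depends continuously on \(q\), and \(g(\eta) = g\).
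\end{lem}
\begin{proof}
By Lemma~\ref{lem:uniform} and the implicit function theorem on a finite-dimensional subspace of \(\B\), it is enough to show that the derivative of the directions with respect to \(\psi \in \B\) is surjective at \(q = \eta\). Suppose that it is not. By~\eqref{eq:dual} and density of \(\B\), there are bounded normal Jacobi fields \(Z_r\) along the rays, not all zero, such that
\[
\sum_r \int_0^\infty \langle \nabla\psi, Z_r\rangle\,dt = 0 \quad\text{for all } \psi \in C^\infty(M).
\]
Choose \(r\) with \(Z_r \neq 0\), and let \(b \neq 0\) be the value of \(Z_r\) at the point which is visited only once. In normal coordinates about this point, let \(\psi(w) = \langle w,b\rangle\,\chi(|w|/\epsilon)\), where \(\chi \geq 0\) is supported in \([0,1)\) and equals \(1\) near \(0\). The gradient of \(\psi\) is bounded as \(\epsilon \to 0\). The passage through the center contributes \(c\epsilon + o(\epsilon)\) to the sum, with \(c > 0\). Every other passage through the support has length at most \(2\epsilon\). These passages occur at times which tend to infinity as \(\epsilon \to 0\), and on each ray they are at least \(\rho\) apart. Since the \(Z_r\) decay exponentially, they contribute \(o(\epsilon)\) in total. This is a contradiction.
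\end{proof}

\begin{prop}\label{prop:ideal}
Choose pairwise disjoint nonempty open sets \(O_y \subset M\), one for each inner point. The metrics which have a regular ideal realization with each \(x_y\) lying over \(O_y\) form an open and dense subset of \(\U\).
\end{prop}
\begin{proof}
The first step proves openness, and the other three prove density.

\stepheader{Step 1: Openness.}
If \(T\) is invertible, then for nearby metrics the tilted system has a nearby solution. Replace each \(\xi_e\) by the endpoint of the ray in the tilted direction, and project \(a_e\) to the new normal space. This gives an ideal realization. By Lemma~\ref{lem:uniform} its matrix is close to \(T\), so it is regular.

\stepheader{Step 2: One complete geodesic for each incidence.}
Let \(g_1 \in \U\), and choose points \(x_y\) over \(O_y\). For each edge \(i = (y,\ell)\) with \(y\) inner, choose a direction \(v_i\) at \(x_y\). We can do this so that the resulting geodesics in \(M\) are pairwise distinct and not closed, since only countably many directions are excluded at each choice. These geodesics have countably many multiple points. Hence Lemma~\ref{lem:aim} applies to the rays with directions \(\pm v_i\). Call their endpoints \(\eta_i^\pm\).

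Let \(i_1, \ldots, i_m\) be the edges from a line \(\ell\) to its inner points, in order. Choose nontrivial elements \(h_0, \ldots, h_m \in \Gamma\). Do this for all lines, in such a way that all the corresponding closed geodesics have distinct images. The orbits of the attracting and repelling fixed points \(h^\pm\) are dense in \(\partial\tM\). So we can choose
\[
\zeta_{i_j}^+ \in \Gamma h_j^+, \qquad \zeta_{i_j}^- \in \Gamma h_{j-1}^-
\]
arbitrarily close to \(\eta_{i_j}^+\) and \(\eta_{i_j}^-\). Then \(g_2 = g_1(\zeta)\) is arbitrarily close to \(g_1\).

For \(g_2\), the geodesic with direction \(v_i\) is asymptotic at its two ends to two different closed geodesics, and different edges \(i\) give different pairs. These geodesics are therefore distinct and not closed. Choose on each ray a point which is not a multiple point and does not lie on any of the chosen closed geodesics. The rays accumulate only on the closed geodesics, so a small ball about this point meets the union of the rays in a single arc, traversed once.

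\stepheader{Step 3: Connecting the rays.}
Let \(i = (y,\ell)\) and \(i' = (y',\ell)\) be consecutive, so that \(\zeta_i^+ = \gamma h^+\) and \(\zeta_{i'}^- = \gamma' h^-\) with the same \(h\). Replace these two targets by
\[
\gamma h^N\gamma'^{-1}x_{y'} \qquad\text{and}\qquad \gamma' h^{-N}\gamma^{-1}x_y.
\]
The new targets converge to the old ones as \(N \to \infty\), and the segments from \(x_y\) and \(x_{y'}\) to them are translates of each other. Do this for all consecutive pairs. Lemma~\ref{lem:aim} gives metrics converging to \(g_2\) for which all the initial directions are still \(\pm v_i\). Suitable translates of the segments then fit together into one geodesic for each line of \(D\). Keep the remaining rays where the line has an end, and discard the others. With any choice of the \(a_e\), this is an ideal realization.

It is separated for large \(N\). Indeed, translate the segment from \(x_y\) by \(h^{-\lfloor N/2\rfloor}\gamma^{-1}\). Its endpoints then converge to \(h^-\) and \(h^+\). For \(g_2\), the segment and the two rays which it replaces thus all converge to the axis of \(h\). By convexity of the distance, each half of the segment is uniformly close to an initial part of one of these rays. By Lemma~\ref{lem:uniform} the same is true for the perturbed metric. The balls from Step 2, made slightly smaller, therefore isolate the pieces.

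\stepheader{Step 4: Making the realization regular.}
Choose the \(a_e\) nonzero, and linearly independent when two of them are based at the same entry. For a set \(E\) of lines of \(D\), let \(P_E\) be the set of their neighbors in \(D\). Let \(T_E\) be the submatrix of \(T\) formed by the equations of \(E\) and the variables of \(P_E\). We show that if some \(T_E\) is not surjective, then an arbitrarily small change of the metric increases the rank of one of these matrices, while the variables, the \(\xi_e\), and the directions of the pieces at their finite endpoints are kept fixed. A small change decreases no rank and keeps the solution separated. Hence finitely many such changes make \(T\) invertible.

Let \(E\) be minimal such that \(T_E\) is not surjective, and let \(\kappa^* \neq 0\) be orthogonal to its image. By minimality, \(\kappa^*\) has a nonzero component on every chain of \(E\). Let \(j\) be the number of inner points of \(P_E\) which lie on exactly one line of \(E\). Removing these points from \(E \cup P_E\) decreases \(\delta(\,\cdot\,/F)\) by \(j\) and leaves it nonnegative. So \(T_E\) has index \(\delta(E \cup P_E/F) \geq j\), and \(\dim\ker T_E > j\).

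Suppose that the fields \(J\) in~\eqref{eq:jump} of an element of this kernel vanish on all chains of \(E\). Then its \(s\)-components vanish, by the choice of the \(a_e\). Each inner point is displaced tangentially to all its chains in \(E\), so it is fixed if there are two of them. Such elements form a space of dimension at most \(j\). Hence there is a \(\kappa \in \ker T_E\) whose field \(J\) is nonzero on some chain of \(E\).

On this chain, let \(J^*\) be the continuous piecewise Jacobi field which takes the values \(\kappa^*\) at the interior entries, vanishes at a finite first or last entry, and is bounded on rays. There is a piece on which both \(J\) and \(J^*\) are nonzero. If the chain has only one finite entry, then either ray will do. Otherwise, \(\kappa \in \ker T_E\) implies that \(J'\) jumps only where a ray begins. Then \(J\) is a single nonzero Jacobi field on the union of the segments, and we take a segment next to an entry where \(\kappa^* \neq 0\).

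By~\eqref{eq:jump} and integration by parts, the chain contributes to \(\langle\kappa^*,T_E\kappa\rangle\) the term
\[
-\int \bigl(\langle J',J^{*\prime}\rangle - \langle RJ,J^*\rangle\bigr)\,dt,
\]
apart from terms involving the \(a_e\). Perturb the chosen piece as in Lemma~\ref{lem:bend}(b). The variations of \(J\) and \(J^*\) vanish at the entries and make no contribution, since \(J\) and \(J^*\) are Jacobi fields on each piece. So the derivative of \(\langle\kappa^*,T_E\kappa\rangle\) is \(\int\langle\dot RJ,J^*\rangle\,dt\). This is positive if \(\dot R\) is a nonnegative bump function times \(J \otimes J^* + J^* \otimes J\).

Together with Lemma~\ref{lem:bend}(a), this shows that the directions at the endpoints and the number \(\langle\kappa^*,T_E\kappa\rangle\) have jointly surjective derivative with respect to \(\psi \in C^\infty(M)\), and hence with respect to \(\psi \in \B\). By Lemma~\ref{lem:uniform} and the implicit function theorem, there is a \(C^1\) curve in \(\U\) along which the directions are constant and \(\langle\kappa^*,\dot T_E\kappa\rangle \neq 0\) at the initial point. Since \(\kappa\) is in the kernel and \(\kappa^*\) is in the cokernel, the rank of \(T_E\) is larger at all nearby points of this curve.
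\end{proof}

Fix a countable base for the topology of \(M\). Let \(\G\) be the intersection of \(\G_1\) with the sets in Proposition~\ref{prop:ideal}, over all patterns other than the join and all choices of the \(O_y\) from this base. Then \(\G\) is residual in \(\U\). We now bring the ends back from infinity.

\begin{prop}\label{prop:attach}
Let \(g \in \G\), let \(D \cup F\) be a pattern other than the join with \(F \subset S(M,g)\), and let \(Z \subset M\) be finite. We can assign points and lines of \(M\) to the elements of \(D\), and to each edge a flag based at its point and tangent to its line, so that
\begin{enumerate}
\item the inner points are distinct from each other, from the outer points, from the points of \(F\), and from the points of \(Z\),
\item the edges at any one point of \(D\) have pairwise distinct flags,
\item the two ends of a line, if it has two, have distinct flags.
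\end{enumerate}
\end{prop}
\begin{proof}
On each line of \(F\), fix two disjoint compact arcs of length \(\rho\). Choose the sets \(O_y\) disjoint from these arcs, from \(Z\), and from the points of \(F\), and take a regular ideal realization. We will attach its ends one at a time. For an end at a point of \(F\), this means replacing \(\xi_e\) by a lift of that point. For an end at an outer point \(z\), it means replacing \(\xi_e\) by a lift of \(\alpha_z(s_z)\), where \(\alpha_z\) is one of the two arcs on the line of \(F\) through \(z\). At an attached end, the variable \(s_z\) acts by moving this entry instead of by tilting. At every stage we will have a solution in which no end is tilted and the linearization \(T\) is invertible. The entries which are already finite will move arbitrarily little.

\stepheader{Step 1: Leading ends.}
The determinant of \(T\) is linear in the column of \(s_z\), which is the sum of the \(a_e\) over the ends at \(z\). We can therefore choose one end at each outer point, its \emph{leading end}, such that \(T\) remains invertible when all other \(a_e\) are replaced by zero.

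\stepheader{Step 2: Attaching a leading end.}
Suppose that only leading ends have been attached so far, and let \(e\) be an unattached leading end at \(z\). If the other end of the same line is already attached, choose \(\alpha_z\) to miss the point where it is attached. Let \(q\) be the entry next to \(\xi_e\).

Delete from the tilted system the \(n-1\) equations at \(q\) and the variable \(s_z\), which occurs only in them. Since \(T\) is invertible, the remaining system has surjective derivative. Its nearby solutions form a \(C^3\) manifold \(W\) of dimension \(n-2\), with coordinates \(w\) centered at the given solution. Let \(\sigma_w\) be the ray from \(q\) whose direction is opposite to the direction from \(q\) to its other neighboring entry. Here we use the tilted direction if that entry is an unattached leading end.

Consider a nonzero tangent vector of \(W\) at \(0\), and let \(Y\) be the normal Jacobi field which it induces along \(\sigma_0\). Up to sign, the deleted rows of \(T\) take the value \(Y'(0) - Y_b'(0)\) on this vector, where \(Y_b\) is the bounded Jacobi field with \(Y_b(0) = Y(0)\). This value is nonzero, because \(T\) is injective. So \(Y\) is unbounded, and Lemma~\ref{lem:cross} gives pairs \((w,t)\) with \(t\) arbitrarily large for which \(\sigma_w(t)\) lies on a lift of \(\alpha_z\).

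Pass to the solution \(w\), and attach \(e\) at \(\sigma_w(t)\). At the other unattached leading ends, replace the point at infinity by the endpoint of the tilted ray, and project the tilting vector to the new normal space. We must show that the new linearization is invertible when \(t\) is large.

Let \(\widehat T\) be the new linearization with the rows at \(q\) and the column of \(s_z\) deleted. We have changed the directions to some points at infinity by \(O(|w|)\), and the map \(Y_b(0) \mapsto Y_b'(0)\) is a Lipschitz function of the direction of the ray (Appendix~\ref{app:neg}). Hence \(\widehat T\) differs by \(O(|w|)\) from the derivative at \(w\) of the system which defines \(W\). That derivative is surjective, uniformly for small \(w\). So every unit vector in \(\ker\widehat T\) is within \(O(|w|)\) of a vector in \(T_wW\). Let \(\widehat Y\) and \(Y\) be the normal Jacobi fields along \(\sigma_w\) which these two vectors induce. Their initial data differ by \(O(|w|)\), so Lemma~\ref{lem:cross} gives
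\[
|\widehat Y(t) - Y(t)| = O(|w|e^{1.1t}) = O(e^{0.2t}), \qquad |Y(t)| \geq ce^{0.9t},
\]
with constants independent of \(t\). For large \(t\), the vector \(\widehat Y(t)\) is therefore nonzero and almost tangent to the hyperplane in Lemma~\ref{lem:cross}(b).

The linearized equations at \(q\) say that \(\widehat Y(t)\) is the displacement of \(s_z\) times the part of \(\alpha_z'\) normal to \(\sigma_w\). This normal part is nonzero and makes an angle greater than \(\pi/4\) with the same hyperplane. It follows that the new linearization has trivial kernel. Note also that the flag of \(e\) is not tangent to \(\alpha_z\).

\stepheader{Step 3: Attaching the other ends.}
All leading ends are now attached. Let \(e\) be an unattached end, let \(q\) be the entry next to \(\xi_e\), and let \(b\) be a lift of the point where \(e\) is to be attached. The point \(b\) is fixed or depends on one variable \(s_z\). For any \(\eta \in \partial\tM\), there are \(\gamma_j \in \Gamma\) with \(\gamma_jb \to \xi_e\) and \(\gamma_j^{-1}q \to \eta\).

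The functions \(u_g(q,\gamma_jb)\) converge to \(u_g(q,\xi_e)\) in \(C^1\), locally in \((q,b)\). For the derivative in \(q\) this is Lemma~\ref{lem:uniform}, and the derivative in \(b\) tends to zero by Rauch comparison. Since \(T\) is invertible, for large \(j\) the system with \(\gamma_jb\) in place of \(\xi_e\) has a solution with invertible linearization, and these solutions converge to the previous one. The flag of \(e\) converges to the flag spanned by \(u_g(b,\eta)\). We choose \(\eta\) so that it differs from all flags which have already been assigned, including those tangent to the arcs \(\alpha_z\).

When all ends are attached, the chains project to the required lines. Property (a) holds by the choice of the sets \(O_y\). Properties (b) and (c) hold by Definition~\ref{def:ideal} and the choices in Steps 2 and 3, since they are preserved by small changes.
\end{proof}

Different chains may project into the same line, and outer points may coincide with each other or with given points. We remove these coincidences by counting flags.

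\begin{prop}\label{prop:lower}
Let \(g \in \G\), and let \(A \subset S(M,g)\) be finite and strong. Every pattern with base \(F \subseteq A\) belongs to infinitely many primitive sets over \(A\).
\end{prop}
\begin{proof}
Two points are connected by segments with infinitely many initial flags. By~\eqref{eq:flags}, a line has at most three flags at one point. So the two points lie on infinitely many lines. Those which are not in \(A\) have no other neighbors in \(A\), since \(A\) is strong. This proves the claim for the join.

For another pattern, it is enough to find an assignment as in Proposition~\ref{prop:attach} which is injective on \(D\) and avoids \(A\). Its image has no additional edges, since \(A\) is strong, and so it is primitive with the required pattern. We can then add the image to \(A\) and repeat.

Start with the collection consisting of \(A\) and one flag for each of its edges. Let \(\Delta\) be the left side of~\eqref{eq:flags} for this collection. Apply Proposition~\ref{prop:attach}, with \(Z\) the set of points in the collection. List the assigned outer points and lines in any order, and call one of them \emph{repeated} if it is already in the collection or occurs earlier in the list. If none is repeated, then we are done. Otherwise we will enlarge the collection so that \(\Delta\) decreases by at least one. Since \(\Delta\) can never become negative, iterating this gives the required assignment.

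Add to the collection all assigned points and lines which are not repeated. Add the flags at the inner points, the flags of the edges between non-repeated outer points and lines of \(F\), and the flags of the ends of non-repeated lines. These flags are new and distinct by Proposition~\ref{prop:attach}. If nothing had been omitted, \(\Delta\) would change by \(\delta(D/F) = 0\). Omitting a repeated outer point and its flag contributes \(-n + (n-1) = -1\). Omitting a repeated line and its at most two end flags contributes at most \(-(2n-2) + 2(n-1) = 0\). So \(\Delta\) decreases if some outer point is repeated.

If no outer point is repeated, we can add all flags at the outer points, by Proposition~\ref{prop:attach}(b). Each repeated line now loses at most one flag, since it has at most one neighbor in \(F\). So \(\Delta\) decreases by at least \(n-1\).
\end{proof}

\section{Incidence non-rigidity}\label{sec:main}
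We can now combine the results of the previous sections.

\begin{thm}\label{thm:main}
Let \((M,g_0)\) be a closed orientable hyperbolic manifold of dimension \(n \geq 5\) with no closed immersed totally geodesic hypersurface. For every metric \(g\) in the residual set \(\G \subseteq \U\), the incidence graph \(S(M,g)\) is rich.

Let \((M',g')\) be obtained in the same way from any such manifold of the same dimension. Then for almost every \((p,q) \in M \times M\) and almost every \((p',q') \in M' \times M'\), there are \(2^{\cc}\) collineations \((M,g) \to (M',g')\) which send \(p\) to \(p'\) and \(q\) to \(q'\).
\end{thm}
\begin{proof}
Properties (R1) and (R2) follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}, and (R3) is clear. Let \(P\) be a set as in (R4), and fix \(p \in P\). The set \(P\) contains a geodesic arc. Suppose that it contains a smooth submanifold \(N\) of dimension \(k\), with \(1 \leq k < n\), and choose \(y \in N \setminus \{p\}\). The directions of the segments from \(y\) to \(p\) are dense, so one of them is not tangent to \(N\). In \(\tM\), the geodesics from the corresponding lift of \(p\) through a local lift of \(N\) sweep out a submanifold of dimension \(k+1\), which projects into \(P\). By induction, \(P\) contains an open set. Every point of \(M\) lies on a line through two points of this open set, so \(P = M\).

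Thus \(S(M,g)\) is rich. The second statement follows from Theorem~\ref{thm:unique} and Proposition~\ref{prop:upper}(b).
\end{proof}

\begin{cor}\label{cor:main}
Let \(n \geq 5\) be odd, and let \(0 < \epsilon < 1\). Among the closed real-analytic Riemannian \(n\)-manifolds with sectional curvature in \((-1-\epsilon,-1+\epsilon)\), there are
\begin{enumerate}
\item a manifold with a collineation to itself which is not Borel measurable, and in particular not affine,
\item two manifolds which are related by a collineation but are not homotopy equivalent.
\end{enumerate}
\end{cor}
\begin{proof}
Take \(M\) from Example~\ref{ex:arith}, and take \(g \in \G\) close to \(g_0\). It has \(2^{\cc}\) collineations, while there are only \(\cc\) Borel maps \(M \to M\). This proves (a). The group \(\Gamma\) is residually finite, so \(M\) has a nontrivial connected finite cover \(M'\). This cover has no closed immersed totally geodesic hypersurface either, and by Mostow rigidity it is not homotopy equivalent to \(M\), since it has larger volume. Theorem~\ref{thm:main} gives (b).
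\end{proof}

\appendix
\section{Negative curvature}\label{app:neg}
We refer to~\cite{Eberlein} for background. The metrics in \(\U\) are bi-Lipschitz equivalent, so they define the same compactification \(\tM \cup \partial\tM\). For any \(\xi, \eta \in \partial\tM\) there are \(\gamma_j \in \Gamma\) with \(\gamma_jx \to \xi\) and \(\gamma_j^{-1}x \to \eta\) for all \(x \in \tM\). Every \(\Gamma\)-orbit in \(\partial\tM\) is dense.

Along a ray, each normal vector is the initial value of a unique bounded Jacobi field \(Y_b\). This field decays exponentially, and has no zeros unless it vanishes identically. Under strict quarter-pinching, the stable bundle of the geodesic flow is \(C^1\) by Hirsch and Pugh~\cite{HP}. Equivalently, the linear map \(Y_b(0) \mapsto Y_b'(0)\) is a \(C^1\) function of the initial vector of the ray.

The following is a version of the stable manifold theorem with parameters.

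\begin{lem}\label{lem:uniform}
Let \(g \in \U\) and \(x_0 \in \tM\), and let \(q \in \tM \cup \partial\tM\) have distance at least \(2\) from \(x_0\). The map \((x,\psi) \mapsto u_{e^{2\psi}g}(x,q)\) is \(C^3\) on a neighborhood of \((x_0,0)\) in \(\tM \times C^7(M)\), where the neighborhood and the bounds are independent of \(q\). As \((x,\psi) \to (x_0,0)\), the whole geodesic from \(x\) to \(q\) converges to the unperturbed one, up to reparameterization and uniformly in \(q\). When \(\psi\) is restricted to a finite-dimensional subspace, the map depends continuously on \(q\) in the \(C^2\) topology.
\end{lem}
\begin{proof}
Divide the \(g\)-geodesic from \(x_0\) to \(q\) into segments with lengths in \([1,2]\). Place a small normal disk of fixed radius at each intermediate division point. Consider sequences \((y_i)\) of points in these disks, with \(y_0 = x\) and with last term \(q\) if \(q\) is finite. Replace each \(y_i\) by the point where the \(e^{2\psi}g\)-geodesic from \(y_{i-1}\) to \(y_{i+1}\) meets the \(i\)th disk. Since \(M\) is compact, this defines a \(C^3\) map on a ball in \(\ell^\infty\), with parameters \((x,\psi)\) and with uniform bounds.

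If the curvature is at most \(-k^2\), then normal Jacobi fields satisfy \(|Y|'' \geq k^2|Y|\). So the derivative of the map at the unperturbed sequence has norm at most \(1/\cosh k < 1\). The implicit function theorem gives a fixed point which is \(C^3\) in \((x,\psi)\), with uniform bounds. A fixed point is a sequence of points on a geodesic. This geodesic ends at \(q\), because it stays close to the unperturbed one. The last statement follows from the continuity of \(u\) in \(q\) and the Arzel\`a--Ascoli theorem.
\end{proof}

Under the variation \(e^{2\tau\psi}g\), the normal variation field \(Y\) of a segment or ray with fixed endpoints is the unique solution of
\begin{equation}\label{eq:force}
Y'' + RY = (\nabla\psi)^\perp
\end{equation}
which is bounded and vanishes at the finite endpoints. Here \(R\) is the Jacobi operator. On a ray, pairing with a bounded normal Jacobi field \(Z\) gives
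\begin{equation}\label{eq:dual}
\langle Y'(0),Z(0)\rangle = -\int_0^\infty \langle\nabla\psi,Z\rangle\,dt.
\end{equation}

\section{Totally geodesic hypersurfaces}
The following consequence of Ratner's orbit closure theorem~\cite{Ratner} was also obtained by Shah~\cite{Shah}.

\begin{thm}\label{thm:ratner}
Let \(n \geq 3\), and let \(\Gamma\) be a torsion-free cocompact lattice in \(G = \SO_0(n,1)\). Every orbit of \(\SO_0(n-1,1)\) in \(\Gamma\backslash G\) is compact or dense. In particular, if \(\Gamma\backslash\mathbb H^n\) has no closed immersed totally geodesic hypersurface, then the unit normals of every hyperplane project to a dense subset of its unit tangent bundle.
\end{thm}

\begin{example}\label{ex:arith}
We recall the standard examples; see~\cite{LM} for the construction. Let \(n = 2m-1 \geq 5\). Take a totally real number field \(k \neq \mathbb Q\) and a quaternion division algebra \(Q\) over \(k\) which splits at all real places. Take a skew-Hermitian form on \(Q^m\) whose isometry group is \(\operatorname O(n,1)\) at one real place and compact at the others. A torsion-free arithmetic subgroup \(\Gamma \subset \SO_0(n,1)\) is a cocompact lattice.

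The vectors in \(Q^m\) fixed by a subgroup of \(\Gamma\) form a \(Q\)-subspace, whose dimension over \(k\) is divisible by four. At the first real place, \(Q^m \otimes_k \R\) is the sum of two copies of \(\R^{n,1}\). So the fixed space of any subgroup of \(\Gamma\) in \(\R^{n,1}\) has even dimension. A closed immersed totally geodesic hypersurface would give a subgroup which is a lattice in a conjugate of \(\SO_0(n-1,1)\). By the Borel density theorem its fixed space would be one-dimensional. Hence \(\Gamma\backslash\mathbb H^n\) has no such hypersurface.
\end{example}

\end{document}
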